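\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\RCA}{\mathsf{RCA_0}}
\newcommand{\ACA}{\mathsf{ACA_0}}
\newcommand{\WKL}{\mathsf{WKL_0}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\is}[1]{\mathsf{I}\Sigma^0_{#1}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Call}{\mathrm{Call}}
\newcommand{\Prom}{\mathrm{Prom}}
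\newcommand{\acc}{\mathrm{acc}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\tf}{\mathsf{f}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\mb}{\mathbf}

\title{The strength of higher-order model checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the strength, in Reverse Mathematics, of Ong's theorem that model checking of higher-order recursion schemes against alternating parity automata is decidable. Over $\RCA$ it is equivalent to $\is2+\WO(\varepsilon_0)$, and its restriction to order $n$ is equivalent to $\is2+\WO(\omega_{n+1})$. The decidability of fair termination at order $n$, and the determinacy of order-$n$ games with three priorities, are each equivalent to $\WO(\omega_{n+1})$. Thus Ong's theorem, even for computable strategies, is independent of Peano arithmetic, and no complete algorithm for fair termination can be proved sound in $\ACA$.
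\end{abstract}

\section{Introduction}

A higher-order recursion scheme is a simply typed recursive program over uninterpreted constructors. Unfolding it produces a tree, whose branches may be read as the runs of the program. Properties of the runs, such as termination under a fairness assumption, are expressed by tree automata. Much of the automatic verification of functional programs (see \cite{Kob}) rests on the following result.

\begin{theorem}[Ong \cite{Ong}]\label{ong}
It is decidable whether a given alternating parity automaton accepts the tree generated by a given recursion scheme.
\end{theorem}

Which axioms are needed to justify this method of verification? For the size-change termination (SCT) method of Lee, Jones and Ben-Amram \cite{LJB}, which treats first-order programs, the corresponding question has been answered. Over $\RCA$, the SCT criterion is equivalent to $\is2$ \cite{FSY}. Frittaion, Pelupessy, Steila and Yokoyama \cite{FPSY} proved that ISCT soundness, the statement that every program passing the test terminates, is equivalent to $\WO(\omega_3)$, where $\omega_3=\omega^{\omega^\omega}$.

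We answer the question for Theorem \ref{ong}, at every type order. We consider the following statements; definitions are in Section \ref{framework}.

\begin{definition}\leavevmode
\begin{itemize}
\item $\MC$ is Theorem \ref{ong}, $\MC_n$ is its restriction to schemes of order $\le n$, and $\MC^d_n$ is the further restriction to priorities $0,\dots,d$.
\item $\FT_n$ says that fair termination is decidable for schemes of order $\le n$.
\item $\Det^d_n$ says that in every acceptance game of order $\le n$ with priorities $0,\dots,d$ one of the players has a winning strategy.
\end{itemize}
\end{definition}

None of these refers to a particular algorithm. Our main results are as follows.

\begin{theorem}\label{mainA}
Let $d\ge2$ be standard. $\RCA$ proves that for all $n$,
\[
\WO(\omega_{n+1})\iff\FT_n\iff\MC^d_n\iff\Det^d_n .
\]
On the other hand, $\RCA$ proves $\forall n\,(\MC^0_n\wedge\Det^0_n)$.
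\end{theorem}

\begin{theorem}[$\RCA$]\label{mainB}
For all $n$, $\MC_n$ is equivalent to $\is2+\WO(\omega_{n+1})$. Moreover, $\MC$ is equivalent to $\is2+\WO(\varepsilon_0)$.
\end{theorem}

So safety properties, which need a single priority, can be checked at all orders within the base theory. Once fairness is allowed, each type order costs exactly one ordinal exponential. In particular:
\begin{itemize}
\item Ong's theorem is not provable in $\ACA$, and its version for computable strategies and plays is independent of $\PA$ (Corollary \ref{indep}).
\item Every algorithm for fair termination whose positive answers are provably correct in $\ACA$ misses some fairly terminating scheme (Corollary \ref{verified}).
\item At order $1$, the determinacy of pushdown games with three priorities is equivalent to $\WO(\omega^\omega)$, hence \cite{KY} to the totality of the relativized Ackermann function (Example \ref{orderone}).
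\item At order $2$, $\FT_2$ is equivalent to ISCT soundness, and $\MC_2$ to the conjunction of ISCT soundness and the SCT criterion.
\end{itemize}

Two other decidability theorems of this kind have been analyzed. B\"uchi's theorem is equivalent to $\is2$ \cite{KMPS}, and Rabin's theorem is unprovable from $\Delta^1_3$-comprehension \cite{KM}. The variant of Theorem \ref{ong} for arbitrary monadic second-order sentences contains Rabin's theorem already at order $0$. We study the version for automata, which is the problem that model checkers solve.

Ordinals have been associated with schemes before, as a measure of expressive power. The ordinals below $\varepsilon_0$, with their fundamental sequences, can be presented in the Caucal hierarchy \cite{Braud}, and no larger ordinal can \cite{BC}. See \cite{BE,BP} for the analogy with proof theory. These results concern definability. Ours concern provability, and hold for arbitrary schemes, without the syntactic restriction that corresponds to the Caucal hierarchy.

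The games used in our upper bound come from Walukiewicz \cite{Wal} and Salvati and Walukiewicz \cite{SW}; see also \cite{KO}. Removing one order at a time is the method of \cite{CPDA,Parys}, and computable winning strategies are known to exist \cite{CPDA}. The new step is to carry ordinal rankings through the reduction, for both players and inside $\RCA$. It adapts Tait's assignment of ordinals to nested calls \cite{Tait}, as used in \cite{FPSY}.

\subsection{Reverse mathematics}

We refer to \cite{SOSOA} for background. The base theory $\RCA$ has $\Delta^0_1$-comprehension and $\Sigma^0_1$-induction, $\WKL$ adds weak K\"onig's lemma, and $\ACA$ adds arithmetical comprehension. The first-order part of $\ACA$ is $\PA$. We write $\is n$ for $\Sigma^0_n$-induction. A problem is \textbf{decidable} if some Turing machine halts on all inputs and accepts exactly its positive instances. Our reversals only use that the positive instances form a set.

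Ordinals below $\varepsilon_0$ are given by their Cantor normal forms, and $\oplus$ is the natural sum. Put $\omega_0(\alpha)=\alpha$, $\omega_{k+1}(\alpha)=\omega^{\omega_k(\alpha)}$ and $\omega_k=\omega_k(1)$. Thus $\omega_{n+1}=\sup_N\omega_n(N)$. The statement $\WO(\alpha)$ says that there is no infinite descending sequence below $\alpha$.

For the corollaries we need the following classical facts (see \cite{Gentzen,Sommer,HP}). For standard $n\ge1$ and $N$, the theory $\RCA+\is n$ proves $\WO(\omega_n(N))$. Every primitive recursive linear order which this theory proves to be well-ordered has type $<\omega_{n+1}$. For $\ACA$ the corresponding bound is $\varepsilon_0$. Finally, $\PA$ does not prove that $\varepsilon_0$ has no computable descending sequence.

\section{Model-checking framework}\label{framework}

\subsection{Syntax}

\textbf{Types} are given by $A::=o\mid A\to A$, with $\ord(o)=0$ and $\ord(A\to B)=\max(\ord(A)+1,\ord(B))$. \textbf{Terms} are given by
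\[
s::=x\mid F\mid s\,s\mid \tf(s,\dots,s).
\]
Here $x$ is a typed parameter, $F$ is a typed function identifier, and $\tf$ is a constructor of fixed arity whose arguments and value have type $o$. Applications respect types and associate to the left. The order of a term is that of its type.

A \textbf{scheme} $S$ consists of finitely many identifiers, including an initial one $Z$ of type $o$, and one equation
\[
F\,x_1\cdots x_m=e_F
\]
for each identifier. The body $e_F$ has type $o$ and parameters among $x_1,\dots,x_m$. The \textbf{order} of $S$ is the largest order of an identifier. If it is at most $n$, then every subterm of a body has order $\le n$. Hence every parameter, and every argument of an application, has order $<n$.

An \textbf{automaton} $\A$ with priorities $0,\dots,d$ has a finite set $Q$ of states, each owned by Eve or by Adam, and an initial state $q_0$. For each state $q$ and each constructor $\tf$ of arity $l$ it has a set of transitions
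\[
\Delta(q,\tf)\subseteq\{0,\dots,l\}\times Q\times\{0,\dots,d\}.
\]
Direction $0$ means staying at the current node.

\subsection{Semantics}

A \textbf{game} has a set of positions, one of them initial. Each position has an owner and a finite list of moves, and each move has a priority and a target position. A position without moves is a \textbf{dead end}, and its owner loses there. If a position has just one move, the move is \textbf{forced} and the owner is immaterial. A \textbf{play} is a sequence of consecutive moves from the initial position.

A number $p$ is \textbf{dominant} in an infinite sequence if it occurs infinitely often and, from some point on, nothing larger occurs. Eve wins an infinite play if it has an even dominant priority, and Adam wins if it has an odd one.

A \textbf{strategy} $\sigma$ for a player $P$ chooses a move after each finite play ending in a position of $P$ that is not a dead end. A $\sigma$-play is a play that follows these choices. The strategy is \textbf{winning} if $P$ wins every $\sigma$-play that is infinite or ends in a dead end. In $\RCA$ two opposing strategies determine a play, so at most one player has a winning strategy.

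\begin{definition}[acceptance game]
The positions of $G(S,\A)$ are the pairs $(q,t)$, where $t$ is a closed term of type $o$. The initial position is $(q_0,Z)$.
\begin{itemize}
\item From $(q,F\,\mb t)$ there is a forced move of priority $0$ to $(q,e_F[\mb t/\mb x])$.
\item If $t_0=\tf(t_1,\dots,t_l)$, then $(q,t_0)$ belongs to the owner of $q$. Each $(i,q',p)\in\Delta(q,\tf)$ gives a move of priority $p$ to $(q',t_i)$.
\end{itemize}
We say that $\A$ \textbf{accepts} the tree of $S$ if Eve has a winning strategy.
\end{definition}

\begin{remark}
The usual automata, with positive Boolean formulas as transitions, are put in this form by adding a state for each subformula. A partially applied constructor can be replaced by an identifier. Endless rewriting without output counts as a win for Eve; to let the automaton observe it, put a new unary constructor in front of each body.
\end{remark}

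\begin{definition}[fair termination]
Fix a unary constructor $\ta$. A branch is fair if it contains $\ta$ infinitely often, and $S$ is \textbf{fairly terminating} if its tree has no fair branch. Formally, Eve wins the game for the automaton with one state, owned by Adam, which may go to any child, with priority $1$ at $\ta$ and $0$ elsewhere. We call this the \textbf{fairness game} of $S$.
\end{definition}

\subsection{Pushdown games}\label{pushdown}

A pushdown game has finitely many rules $(q,X)\to(q',w)$, each with a priority, which replace the top stack symbol $X$ by a word $w$. Let $w_1,\dots,w_l$ be the words occurring in the rules. Consider the order-$1$ scheme
\[
F_X\,x=\tf_X(F_{w_1}x,\dots,F_{w_l}x),\qquad Z=F_{X_0}\,\tc ,
\]
where $F_{X_1\cdots X_m}x$ abbreviates $F_{X_1}(\cdots(F_{X_m}x))$, the constructor $\tc$ is nullary, and $X_0$ is the initial stack symbol. Let the automaton keep the control state. Its acceptance game is the pushdown game with forced moves of priority $0$ inserted.

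\section{The parity condition requires $\is2$}

The occurrence of $\is2$ in Theorem \ref{mainB} is due only to the unbounded number of priorities. The argument is essentially that of \cite{KMPS}, and we include it for completeness. Let $\Dom(d)$ say that every infinite sequence with values $\le d$ has a dominant value.

\begin{lemma}[$\RCA$]\label{dom}
$\Dom(0)$ holds, and $\Dom(d)$ implies $\Dom(d+1)$. Moreover, $\forall d\,\Dom(d)$ is equivalent to $\is2$.
\end{lemma}
\begin{proof}
In a sequence bounded by $d+1$, either $d+1$ is dominant or a tail is bounded by $d$. This gives the first assertion. Under $\is2$ there is a least $p$ that bounds a tail, and this $p$ is dominant.

Conversely, we prove the least number principle for $\varphi(i)\equiv\exists x\forall y\,\theta(i,x,y)$, with $\theta$ bounded. Assume $\varphi(d)$. Let $x_s(i)$ be the least $x<s$ with $\forall y<s\ \theta(i,x,y)$, or $s$ if there is none. It is nondecreasing in $s$, and unbounded iff $\neg\varphi(i)$. Put $m_s(i)=\min(\{s\}\cup\{x_s(j):j<i\})$. Let $u_s$ be the largest $i\le d$ with $m_{s+1}(i)>m_s(i)$, and let $p$ be dominant in $(u_s)$.

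Then $m_s(p)$ is unbounded, so $\varphi$ fails below $p$. If $\varphi(p)$ failed, then $p<d$ and $m_s(p+1)$ would be unbounded, giving $u_s>p$ infinitely often. So $p$ is the least number satisfying $\varphi$.
\end{proof}

\begin{proposition}[$\RCA$]\label{ind}
$\MC_0$ implies $\is2$.
\end{proposition}
\begin{proof}
Take the scheme $Z=\ta(Z)$ and the one-state automaton in which Adam chooses a priority among $0,2,\dots,2d$ at each $\ta$. Eve wins iff $\Dom(d)$. So $\{d:\Dom(d)\}$ is a set, and by induction it contains every $d$.
\end{proof}

\section{Lower bound}

In this section we derive $\WO(\omega_{n+1})$ from each of $\FT_n$ and $\Det^2_n$.

\subsection{Fundamental sequences}

Write $\alpha>0$ as $\gamma+\omega^\delta$, where $\omega^\delta$ is the last term of its normal form. Let
\[
\alpha[i]=\begin{cases}
\gamma&\text{if }\delta=0,\\
\gamma+\omega^{\delta-1}\cdot i&\text{if $\delta$ is a successor,}\\
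\gamma+\omega^{\delta[i]}&\text{if $\delta$ is a limit.}
\end{cases}
\]
Then $\alpha[i]<\alpha$. Let $\mc(\alpha)$ be the largest coefficient that occurs, hereditarily, in the normal form of $\alpha$ when equal terms are collected, with $\mc(0)=0$. The next lemma is standard.

\begin{lemma}[$\RCA$]\label{fs}
Let $\beta<\alpha$.
\begin{enumerate}[(a)]
\item If $i>\mc(\beta)$, then $\beta\le\alpha[i]$.
\item If $K>\mc(\alpha),\mc(\beta)$, then $\beta$ occurs in the sequence $\alpha[K],\alpha[K][K],\dots$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We use induction on the notation $\alpha=\gamma+\omega^\delta$, proving strict inequality when $\delta>0$. The case $\beta\le\gamma$ is clear. Otherwise $\beta=\gamma+\omega^{\delta'}c+\xi$, with $\delta'<\delta$, $\xi<\omega^{\delta'}$ and $c,\mc(\delta')<i$. If $\delta$ is a successor, then $\beta<\gamma+\omega^{\delta-1}i$. If $\delta$ is a limit, then $\delta'<\delta[i]$ by induction, so $\beta<\gamma+\omega^{\delta[i]}$.

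(b) The operation $\xi\mapsto\xi[K]$ preserves $\mc(\xi)\le K$. By recursion on $m$ one computes a finite list of all $\xi<\omega_m$ with $\mc(\xi)\le K$. Hence the sequence reaches $0$, and by (a) it cannot skip $\beta$.
\end{proof}

\begin{lemma}[$\RCA$]\label{cut}
If $\alpha<\varepsilon_0$ and $\{\beta<\alpha:\WO(\beta)\}$ is a set, then $\WO(\alpha)$.
\end{lemma}
\begin{proof}
Suppose $\neg\WO(\alpha)$. Then $U=\{\beta<\varepsilon_0:\neg\WO(\beta)\}$ is a set. It is nonempty and upward closed. It has no least element, since the first term of an infinite descending sequence lies in $U$. Let $m$ be least with $\omega_{m+1}\in U$, so that $\WO(\omega_m)$ holds.

We define $\gamma_i\notin U$ and $\delta_i$ with $\gamma_i+\omega^{\delta_i}\in U$, starting from $\gamma_0=0$ and $\delta_0=\omega_m$. At stage $i$, search for $\beta\in U$ below $\gamma_i+\omega^{\delta_i}$. Then $\beta=\gamma_i+\xi$ with $0<\xi<\omega^{\delta_i}$. Let $\delta_{i+1}<\delta_i$ be the leading exponent of $\xi$. There is a least $c$ with $\gamma_i+\omega^{\delta_{i+1}}(c+1)\in U$; put $\gamma_{i+1}=\gamma_i+\omega^{\delta_{i+1}}c$. The recursion is computable from $U$, and $\delta_1>\delta_2>\cdots$ contradicts $\WO(\omega_m)$.
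\end{proof}

\subsection{Schemes for ordinals}

We generate the trees of fundamental sequences (compare \cite{Braud}) by the familiar representation of ordinals as higher-type iterators.

Fix $n\ge1$. Let $T_0=o$ and $T_{j+1}=T_j\to T_j$, so that $T_j$ has order $j$. Take identifiers $I_j$ of type $T_j$ for $j\le n$, and $F_1,F_2,\dots$ of type $T_n$. Write $F_0$ for $I_n$. The constructors $\tc,\ta,\tb$ have arities $0,1,2$. The equations are
\begin{align*}
I_0&=\tc,\\
I_1\,x&=\ta(x),\\
I_{j+2}\,f\,x\,\mb y&=\tb\bigl(\ta(x\,\mb y),\ I_{j+2}\,f\,(f\,x)\,\mb y\bigr),\\
F_{k+1}\,x\,\mb y&=\tb\bigl(\ta(x\,\mb y),\ F_{k+1}\,(F_k\,x)\,\mb y\bigr),
\end{align*}
where $\mb y$ is the list of parameters that makes $x\,\mb y$ of type $o$.

For $j\le n$ and $\alpha<\omega_{n+1-j}$ we define a closed term $\code\alpha_j$ of type $T_j$. Let $\code k_n=F_k$. For $j<n$ let
\[
\code0_j=I_j,\qquad \code{\gamma+\omega^\delta}_j=\code\delta_{j+1}\,\code\gamma_j ,
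\]
where $\omega^\delta$ is the last term of the normal form. We omit the index $j=0$. For $\alpha<\omega_{n+1}$, let $S_{n,\alpha}$ be the scheme of order $n$ with $Z=\code\alpha$, keeping only the finitely many $F_k$ that are needed.

\begin{lemma}[$\RCA$]\label{tree}
The term $\code0$ rewrites to $\tc$, and $\code{\alpha+1}$ rewrites to $\ta(\code\alpha)$. If $\alpha$ is a limit, there are terms $t_0=\code\alpha,t_1,t_2,\dots$ such that $t_i$ rewrites to $\tb(\ta(\code{\alpha[i]}),t_{i+1})$.
\end{lemma}
\begin{proof}
The first two claims are immediate. For a limit $\alpha$ put $\alpha_0=\alpha$, and split off the last term, $\alpha_l=\gamma_l+\omega^{\alpha_{l+1}}$, as long as $\alpha_l$ is a limit. Since $0<\alpha_l<\omega_{n+1-l}$, we reach a successor $\alpha_{j+1}=\delta+1$ with $j<n$. Let
\[
x_i=\code{\gamma_j+\omega^\delta i}_j,\qquad
\mb y=\code{\gamma_{j-1}}_{j-1}\cdots\code{\gamma_0}_0,\qquad
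t_i=\code{\delta+1}_{j+1}\,x_i\,\mb y .
\]
By the definitions, $t_0=\code\alpha$, $x_i\,\mb y=\code{\alpha[i]}$ and $x_{i+1}=\code\delta_{j+1}\,x_i$. The term $\code{\delta+1}_{j+1}$ is $I_{j+2}\,\code\delta_{j+1}$ if $j+1<n$, and $F_{\delta+1}$ if $j+1=n$. In either case its equation rewrites $t_i$ to $\tb(\ta(x_i\,\mb y),t_{i+1})$.
\end{proof}

Thus a branch from $\code\alpha$, for $\alpha>0$, either stays forever among the $t_i$, or chooses some $i$, passes one $\ta$, and continues from $\code{\alpha[i]}$.

\begin{proposition}[$\RCA$]\label{fairwo}
There is a fair branch from $\code\alpha$ iff $\neg\WO(\alpha)$. So $S_{n,\alpha}$ is fairly terminating iff $\WO(\alpha)$.
\end{proposition}
\begin{proof}
Along a fair branch, the ordinals reached after the successive $\ta$'s form a descending sequence below $\alpha$. Conversely, let $\alpha>\beta_0>\beta_1>\cdots$. Put $\alpha_0=\alpha$ and $\alpha_{m+1}=\alpha_m[\mc(\beta_m)+1]$. By Lemma \ref{fs}(a) and induction, $\alpha_m>\beta_m$ for all $m$. These choices therefore define a fair branch.
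\end{proof}

\subsection{From decidability and determinacy to $\WO(\omega_{n+1})$}

\begin{theorem}[$\RCA$]\label{lower}
For all $n$, each of $\FT_n$ and $\Det^2_n$ implies $\WO(\omega_{n+1})$.
\end{theorem}
\begin{proof}
The case $n=0$ is trivial. Let $n\ge1$ and $\alpha<\omega_{n+1}$. By Lemma \ref{cut} it suffices to show that $W=\{\beta<\alpha:\WO(\beta)\}$ is a set. Under $\FT_n$ this follows from Proposition \ref{fairwo}.

Assume $\Det^2_n$. Consider $S_{n,\alpha}$ with the following automaton, whose initial state is $w$.
\[
\begin{array}{c|c|c|c|c}
\text{state}&\text{owner}&\tb&\ta&\tc\\\hline
w&\text{Adam}&(1,w,0),(2,w,0)&(1,w,0),(1,u,0)&\text{none}\\
u&\text{Eve}&(0,y,0),(0,z,0)&(0,y,0),(0,z,0)&(0,y,0),(0,z,0)\\
y&\text{Adam}&(1,y,0),(2,y,0)&(1,y,1)&\text{none}\\
z&\text{Eve}&(1,z,1),(2,z,1)&(1,z,2)&\text{none}
\end{array}
\]
Adam walks down the tree, and loses unless he stops at some $(u,\code\beta)$. Eve then answers. If she chooses $y$, Adam continues the branch and wins iff it is fair. If she chooses $z$, she continues the branch and wins iff it is fair.

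No strategy of Adam is winning. Indeed, suppose that it stops at $\beta$. If $\WO(\beta)$, the play in which Eve answers $y$ is won by her. Otherwise she wins by answering $z$ and following a fair branch.

So Eve has a winning strategy $\sigma$. For each $\beta<\alpha$, Lemma \ref{fs}(b) computes a walk that stops at $\beta$. It is a $\sigma$-play, since Eve has had no choice. If $\sigma$ answers $y$, there is no fair branch from $\code\beta$. If it answers $z$, it produces one. By Proposition \ref{fairwo}, $W$ is computable from $\sigma$.
\end{proof}

\begin{example}\label{orderone}
For $n=1$ the term $\code\alpha$ is a stack $F_{k_1}(\cdots(F_{k_m}I_0))$. A top symbol $F_{k+1}$ is either popped, with output $\ta$, or replaced by $F_{k+1}F_k$. The games above are then pushdown games, with finitely many extra stack symbols for the intermediate terms. Together with Section \ref{pushdown}, this shows that the equivalences of Theorem \ref{mainA} for $n=1$ also hold for pushdown games.
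\end{example}

\section{Upper bound}

A priority is \textbf{bad} for Eve if it is odd, and for Adam if it is even. A strategy $\sigma$ for $P$ is \textbf{safe} if no $\sigma$-play ends in a dead end owned by $P$. We use the following form of progress measures (cf.\ \cite{Jur}).

\begin{definition}[ranking]
A \textbf{$p$-ranking} of $\sigma$ into $\alpha$ is a function $\rho$ from finite $\sigma$-plays to ordinals below $\alpha$ with this property: whenever a $\sigma$-play $h'$ extends $h$ by one move of priority $\le p$, we have $\rho(h')\le\rho(h)$, strictly if the priority is $p$.
\end{definition}

In this section we prove the following theorem. It assumes no well-foundedness.

\begin{theorem}[$\RCA$]\label{upper}
From a scheme $S$ of order $\le n$ and an automaton $\A$ with priorities $0,\dots,d$, one can compute primitive recursively a player $P$ and a number $N$ with the following property. In $G(S,\A)$ the player $P$ has a safe strategy with a $p$-ranking into $\omega_n(N)$ for each $p\le d$ that is bad for $P$. If $P$ is Adam, the strategy also has a $0$-ranking into $\omega$. The strategy and the rankings are primitive recursive, uniformly in $S$ and $\A$.
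\end{theorem}

\textbf{Proof idea}: We define games $G_n,\dots,G_0$, where $G_n$ is finite and $G_0$ is essentially $G(S,\A)$. In $G_k$, an argument of order $<k$ is replaced by a promise of Eve about how it will be used. Adam may accept the promise or test it at once. To play in $G_k$ we simulate a play of $G_{k+1}$ in which the promises of order $k$ are accepted. When such an argument is used, we go back to its promise and pretend that Adam tested it. The rank of the simulation is a natural sum of powers of $\omega$, whose exponents are ranks of the plays to which we might go back.

\subsection{Finite games}

\begin{lemma}[$\RCA$]\label{finite}
In a game with fewer than $N$ positions, some player has a safe strategy with a $p$-ranking into $N$ for each bad $p$. The strategy and the rankings depend only on the last position, and can be found primitive recursively.
\end{lemma}
\begin{proof}
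We follow Zielonka's argument \cite{Zie}, using closed walks in place of infinite plays. Add a loop at each dead end, with a priority bad for its owner. By subdividing moves, put the priorities on positions. Number Eve $0$ and Adam $1$.

We claim that the set $V$ of positions splits into $W_0$ and $W_1$, with positional strategies $\sigma_i$, such that $\sigma_i$-walks never leave $W_i$ and the largest priority of every closed $\sigma_i$-walk in $W_i$ has the parity of $i$. We use $\Pi^0_1$-induction on $|V|$.

Let $p$ be the largest priority and $i$ its parity. Let $X$ be the set of positions from which $i$ can force a visit to priority $p$. Apply the induction hypothesis to $V\setminus X$, obtaining $W'_0,W'_1$. If $W'_{1-i}=\emptyset$, take $W_i=V$, with the forcing strategy on $X$. A closed walk then either avoids $X$ or contains $p$.

Otherwise let $Y$ be the set from which $1-i$ can force a visit to $W'_{1-i}$. Apply the hypothesis to $V\setminus Y$, obtaining $W''_0,W''_1$. Take $W_i=W''_i$ and $W_{1-i}=Y\cup W''_{1-i}$, and combine the strategies. Player $1-i$ cannot move from $W''_i$ into $Y$. A $\sigma_{1-i}$-walk that enters $Y$ reaches $W'_{1-i}$ and stays there, since $i$ cannot move from it into $X$. So a closed $\sigma_{1-i}$-walk lies in $W'_{1-i}$ or in $W''_{1-i}$. This proves the claim.

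Choose $i$ so that $W_i$ contains the initial position. In the original game $\sigma_i$ is safe, by the choice of the loops. For a bad $p$, rank $v\in W_i$ by the largest number of moves of priority $p$ on a $\sigma_i$-walk from $v$ that uses only priorities $\le p$. No two of these moves start at the same position, so the rank is below $N$. All the searches involved are bounded.
\end{proof}

\subsection{Promises}

Fix $S$, $\A$, $n$ and $d$ as in Theorem \ref{upper}. For $A=A_1\to\cdots\to A_m\to o$, define the finite sets of \textbf{calls} and \textbf{promises} by
\begin{align*}
\Call(A)&=Q\times\Prom(A_1)\times\cdots\times\Prom(A_m),\\
\Prom(A)&=\mathcal P\bigl(\{0,\dots,d\}\times\Call(A)\bigr).
\end{align*}
These are a variant of the residuals of \cite{SW}. A pair $(r,\kappa)$ in a promise allows the argument to be used with the call $\kappa$ when the largest priority seen in the meantime is $r$. After a move of priority $p$, a promise $D$ becomes
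\[
D/p=\{(r,\kappa):(\max(p,r),\kappa)\in D\}.
\]
Note that $D/0=D$ and $(D/p)/p'=D/\max(p,p')$.

Let $k\le n$. A \textbf{$k$-value} of type $A$ is a promise in $\Prom(A)$ if $\ord(A)<k$. Otherwise it is a \textbf{closure} $(s,\eta)$. Here $s$ is a subterm of type $A$ of some body, and the environment $\eta$ assigns $k$-values to the parameters of that equation. The definition is inductive, so values are finite objects. We extend $/p$ to values and environments by applying it to every promise inside them.

\begin{definition}[the game $G_k$]
A main position is a tuple $(q,s,\eta,\mb v)$. Here $s$ is $Z$ or a subterm of a body, of type $A_1\to\cdots\to A_m\to o$, $\eta$ is an environment for $s$, and $\mb v$ is a list of $k$-values of types $A_1,\dots,A_m$. The initial position is $(q_0,Z,\emptyset,\langle\rangle)$. Moves have priority $0$ unless stated otherwise.
\begin{enumerate}[(1)]
\item If $s=s_0=\tf(s_1,\dots,s_l)$, the owner of $q$ chooses $(i,q',p)\in\Delta(q,\tf)$ and moves, with priority $p$, to $(q',s_i,\eta/p,\langle\rangle)$.
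\item If $s=F$, there is a forced move to $(q,e_F,[\mb x\mapsto\mb v],\langle\rangle)$.
\item If $s=s's''$ and $\ord(s'')\ge k$, there is a forced move to $(q,s',\eta,(s'',\eta)\,\mb v)$.
\item If $s=x$, $\ord(x)\ge k$ and $\eta(x)=(s',\eta')$, there is a forced move to $(q,s',\eta',\mb v)$.
\item If $s=s's''$, where $s''$ has a type $A$ of order $<k$, Eve chooses $D\in\Prom(A)$ and moves to the auxiliary position $(q,s,\eta,\mb v;D)$. There Adam either
\begin{itemize}
\item \textbf{accepts}, moving to $(q,s',\eta,D\,\mb v)$, or
\item \textbf{challenges} some $(r,(q',\mb w))\in D$, moving with priority $r$ to $(q',s'',\eta/r,\mb w)$.
\end{itemize}
\item If $s=x$ and $\ord(x)<k$, the position is a dead end. It is owned by Adam if $(0,(q,\mb v))\in\eta(x)$, and by Eve otherwise.
\end{enumerate}
\end{definition}

If $s$ has order $\le k$, then $\mb v$ consists of promises, so $(q,\mb v)$ is a call. In particular (6) makes sense. In $G_n$ all the values that occur are promises, so $G_n$ is finite.

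\subsection{Removing one order}

\begin{lemma}[$\RCA$]\label{lift}
Let $k<n$, and let $\sigma$ be a safe strategy for $P$ in $G_{k+1}$. Then $P$ has a safe strategy $\sigma'$ in $G_k$ such that:
\begin{enumerate}[(i)]
\item each $p$-ranking $\rho$ of $\sigma$ into $\alpha$ yields a $p$-ranking $\rho'$ of $\sigma'$ into $\omega^\alpha$;
\item each $0$-ranking $\rho$ of $\sigma$ into $\omega$ yields a $0$-ranking $\rho'$ of $\sigma'$ into $\omega$.
\end{enumerate}
The restrictions of $\sigma'$ and $\rho'$ to plays of length $\le l$ are obtained primitive recursively from the restrictions of $\sigma$ and $\rho$ to plays of length $\le2l$.
\end{lemma}

\begin{proof}
Call a finite $\sigma$-play $g$ \textbf{critical} if it ends in a main position whose term is an application $s's''$ with $\ord(s'')=k$. Let $A$ be the type of $s''$. We define $D_g,R_g\in\Prom(A)$ as follows.
\begin{itemize}
\item If $P$ is Eve, then $D_g=R_g$ is the promise chosen by $\sigma$.
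\item If $P$ is Adam, then $R_g$ is the set of pairs which $\sigma$ challenges in reply to at least one promise made after $g$, and $D_g$ is the complement of $R_g$.
\end{itemize}
Let $\acc(g)$ be $g$ followed by the promise $D_g$ and its acceptance. This is a $\sigma$-play. For Adam the reason is that a pair he challenged would lie in both $D_g$ and $R_g$. For each $(r,\kappa)\in R_g$ there is also a $\sigma$-play consisting of $g$, a promise, and the challenge $(r,\kappa)$. Let $\ch(g,r,\kappa)$ be the first such play.

For a finite $\sigma$-play $h$, write $h|j$ for its prefix of length $j$. Let $r_j(h)$ be the largest priority in $h$ after that prefix, or $0$ if $j=|h|$. Put
\[
J(h)=\{j: h|j\text{ is critical and $\acc(h|j)$ is a prefix of }h\}.
\]

\textbf{Construction}.
A \textbf{labelled position} $\pi$ is a position of $G_k$ in which every closure of order $k$, at any depth, carries a label $(j,D)$. Here $j$ is a number and $D$ is a promise of the type of the closure. Labels are copied along with closures, and $/p$ also acts on the promises in labels. Let $\widehat\pi$ be the position of $G_{k+1}$ obtained by replacing each outermost labelled closure by the promise in its label. We use the same notation for environments. This operation commutes with $/p$.

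Along a play of $G_k$ we define $\sigma'$, a labelling $\pi$ of the current position, and a $\sigma$-play $h$, so that the following hold.
\begin{enumerate}[(a)]
\item $h$ ends in $\widehat\pi$.
\item If a closure $(s,\eta)$ with label $(j,D)$ occurs in $\pi$, then $j\in J(h)$, and $h|j$ ends in a position of the form $(q,s's,\theta,\mb v)$, where
\[
\widehat\eta=\theta/r_j(h)\quad\text{and}\quad D=D_{h|j}/r_j(h).
\]
\item In (b), every label occurring in $\eta$ has first component $<j$.
\end{enumerate}
At the start $h$ is empty. Given $(\pi,h)$, we define the next pair $(\pi',h')$.

\smallskip
\emph{Push.} Suppose $\pi=(q,s's,\eta,\mb v)$ with $\ord(s)=k$. Then $h$ is critical. Make the forced move (3), label the new closure $(s,\eta)$ by $(|h|,D_h)$, and put $h'=\acc(h)$. We have $J(h')=J(h)\cup\{|h|\}$, and both new moves have priority $0$. So (a)--(c) hold.

\smallskip
\emph{Pop.} Suppose $\pi=(q,x,\eta_0,\mb v)$ with $\ord(x)=k$. Let $\eta_0(x)=(s,\eta)$ have label $(j,D)$, and put $r=r_j(h)$ and $\kappa=(q,\mb v)$. Then $\kappa$ is a call, and $\widehat\pi$ is a dead end. By (b), its owner is Adam iff $(r,\kappa)\in D_{h|j}$. Since $\sigma$ is safe, $(r,\kappa)\in R_{h|j}$, whichever player $P$ is. Make the forced move (4) to $\pi'=(q,s,\eta,\mb v)$, and put
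\[
h'=\ch(h|j,r,\kappa).
\]
By (b), $h'$ ends in $(q,s,\theta/r,\mb v)=\widehat{\pi'}$. Moreover
\begin{equation}\label{pop}
J(h')=\{i\in J(h):i<j\},\qquad r_i(h')=r_i(h)\ \text{ for }i\in J(h').
\end{equation}
The second equality holds because the challenge has priority $r$, the largest priority in the discarded part of $h$. All labelled closures of $\pi'$ lie in $\eta$, so by (c) their indices are below $j$. Hence (b) and (c) are preserved.

\smallskip
\emph{Copy.} In every other case the same rule applies at $\pi$ and at $\widehat\pi$. The two positions have the same owner and corresponding moves, with equal priorities and corresponding targets. If $P$ is to move, let $\sigma'$ copy $\sigma(h)$. Whoever moves, let $h'$ extend $h$ by the corresponding move, of priority $p'$ say. Then (a) holds and $J(h')=J(h)$. By inspection of (1)--(5), every labelled closure of $\pi'$ is $u/p'$ for a labelled closure $u$ of $\pi$. Since $r_j(h')=\max(r_j(h),p')$, conditions (b) and (c) are preserved.

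\smallskip
A dead end of $G_k$ falls under the last case, so $\sigma'$ is safe.

\medskip
\textbf{Verification}.
Let $\rho$ be a $p$-ranking of $\sigma$ into $\alpha$. Let $h^*$ be the shortest prefix of $h$ that contains all its moves of priority $\ge p$. For $j\in J(h)$ we have $j<|h^*|$ iff $r_j(h)\ge p$. Define
\[
\Phi(h)=\omega^{\rho(h^*)}\ \oplus
\bigoplus_{\substack{j\in J(h)\\ j<|h^*|}}\ \
\bigoplus_{\kappa:\ (r_j(h),\kappa)\in R_{h|j}}
\omega^{\rho(\ch(h|j,\,r_j(h),\,\kappa))} .
\]
This is a finite sum, so $\Phi(h)<\omega^\alpha$. Call its first summand the \textbf{head}. Let $\rho'$ send a $\sigma'$-play to $\Phi(h)$, where $h$ is the associated $\sigma$-play. Consider a move of $G_k$ of priority $\le p$.

\smallskip
Case 1. The move is a push or a copy, of priority $<p$. Then $(h')^*=h^*$, and $r_j$ is unchanged for $j<|h^*|$. So $\Phi(h')=\Phi(h)$.

\smallskip
Case 2. The move is a push or a copy, of priority $p$. Then $(h')^*=h'$, and the summands with $j<|h^*|$ are unchanged. The old head is replaced by finitely many terms $\omega^{\rho(g)}$, where $g=h'$, or $g=\ch(h'|j,p,\kappa)$ with $j\ge|h^*|$. Each such $g$ extends $h^*$ by moves of priority $\le p$, the last of priority $p$. Hence $\rho(g)<\rho(h^*)$, and $\Phi(h')<\Phi(h)$.

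\smallskip
Case 3. The move is a pop to $j$, with $r_j(h)<p$. Then $j\ge|h^*|$ and $(h')^*=h^*$. By \eqref{pop}, $\Phi(h')=\Phi(h)$. This suffices, since the move has priority $0<p$.

\smallskip
Case 4. The move is a pop to $j$, with $r_j(h)\ge p$. Then $j<|h^*|$ and $(h')^*=h'$. The new head $\omega^{\rho(h')}$ is one of the summands of $\Phi(h)$ with index $j$. By \eqref{pop}, the other summands of $\Phi(h')$ are those of $\Phi(h)$ with index below $j$. The old head is lost, so $\Phi(h')<\Phi(h)$.

\smallskip
This proves (i). For (ii), let $p=0$, so that $h^*=h$. Only Cases 2 and 4 occur. Let $C$ bound $|\Call(A)|$ for all argument types $A$ of $S$. In Case 2 the only possible new index is $j=|h|$, so the head is replaced by at most $C+1$ terms. The same proof therefore works with base $C+2$ in place of $\omega$.

Finally, each move lengthens $h$ by at most two, and all the plays consulted above have length at most that of the current $h$ or $h'$. This gives the last assertion.
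\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Apply Lemma \ref{finite} to $G_n$, obtaining $P$ and $N$. Then apply Lemma \ref{lift} for $k=n-1,\dots,0$.

This iteration is available in $\RCA$ with $n$ as a variable. The values on plays of length $\le l$ in $G_k$ form a finite table. It is obtained in $n-k$ primitive recursive steps from the table for length $2^{n-k}l$ in $G_n$. So the whole sequence of strategies and rankings exists. Safety and the ranking conditions are $\Pi^0_1$, and follow by $\Pi^0_1$-induction on $n-k$.

It remains to pass from $G_0$ to $G(S,\A)$. In $G_0$ there are no promises. By substitution each closure $(s,\eta)$ denotes a closed term $s[\eta]$. A position $(q,s,\eta,\mb v)$ denotes $(q,t)$, where $t$ is $s[\eta]$ applied to the terms denoted by $\mb v$. Moves (3) and (4) preserve the denotation and decrease the size of $(s,\eta)$. After finitely many of them, rule (1) or (2) applies, and the moves correspond to those at the denoted position.

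Thus each move of $G(S,\A)$ is matched by one move of $G_0$ of the same priority, together with finitely many forced moves of priority $0$. The strategy and its rankings transfer along this correspondence.
\end{proof}

\subsection{From $\WO(\omega_{n+1})$ to decidability and determinacy}

\begin{proof}[Proof of Theorems \ref{mainA} and \ref{mainB}]
Take $P$, $N$ and the strategy $\sigma$ from Theorem \ref{upper}. Assume $\WO(\omega_n(N))$ and $\Dom(d)$. An infinite $\sigma$-play has a dominant priority $p$. If $p$ were bad for $P$, the $p$-ranking would be nonincreasing on a tail of the play and would drop infinitely often. This is impossible, and $\sigma$ is safe, so $\sigma$ is winning. Hence the game is determined, and computing $P$ decides who wins.

For standard $d$, Lemma \ref{dom} gives $\Dom(d)$ in $\RCA$. So $\WO(\omega_{n+1})$ implies $\MC^d_n$ and $\Det^d_n$. For $d\ge2$ these imply $\FT_n$ and $\Det^2_n$ respectively, and Theorem \ref{lower} completes the equivalences. If $d=0$, no priority is bad for Eve, and Adam's ranking can be taken into $\omega$. No assumption is then needed. This proves Theorem \ref{mainA}.

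Under $\is2$ we have $\Dom(d)$ for all $d$. So $\is2+\WO(\omega_{n+1})$ implies $\MC_n$. As the algorithm is the same for all $n$, $\is2+\WO(\varepsilon_0)$ implies $\MC$. The converses follow from Proposition \ref{ind} and Theorem \ref{lower}.
\end{proof}

\begin{corollary}\label{indep}
For standard $n\ge1$, $\MC_n$ is provable in $\RCA+\is{n+1}$ but not in $\RCA+\is n$. None of $\MC$, $\forall n\,\FT_n$ and $\forall n\,\Det^2_n$ is provable in $\ACA$. Their first-order versions, in which strategies and plays are computable, are true and unprovable in $\PA$.
\end{corollary}
\begin{proof}
The first two assertions follow from the main theorems and the facts recalled in the introduction. For the third, the $\Delta_1$-definable sets of any model of $\PA$ form a model of $\RCA+\is2$. So, over $\PA$, each first-order version is equivalent to the absence of computable descending sequences in $\varepsilon_0$.
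\end{proof}

The next corollary applies also to algorithms that may give up or fail to halt.

\begin{corollary}\label{verified}
Let $\varphi(S)$ be a $\Sigma^0_1$ formula without other parameters. If $\ACA$ proves that every scheme satisfying $\varphi$ is fairly terminating, then some fairly terminating scheme does not satisfy $\varphi$. If the proof can be carried out in $\RCA+\is n$, with $n\ge1$, then there is such a scheme of order $n$.
\end{corollary}
\begin{proof}
Consider the triples $(m,\alpha,w)$ such that $w$ witnesses $\varphi(S_{m,\alpha})$, in the order of their codes. Replace each triple by a copy of $\alpha$. This gives a primitive recursive linear order $L$. A descending sequence in $L$ eventually stays in one copy, so by Proposition \ref{fairwo} the theory proves that $L$ is well-ordered. Hence the type of $L$ is below $\varepsilon_0$, respectively below $\omega_{n+1}$. For any larger $\alpha$ under this bound, the schemes $S_{m,\alpha}$ are fairly terminating and do not satisfy $\varphi$. In the second case we may take $m=n$.
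\end{proof}

\subsection{Bounds on the length of runs}

A fairly terminating scheme has runs of bounded length once the waiting times for $\ta$ are bounded. In a play of the fairness game, the moves of priority $1$ cut the remaining moves into blocks, numbered from $0$. Call the play \textbf{$c$-paced} if block $i$ has length at most $c(i+1)$ for each $i$. Let $L_S(c)$ be the largest length of a $c$-paced play.

\begin{proposition}
Let $n\ge1$. If $S$ is fairly terminating and has order $\le n$, then $L_S$ is provably total in $\mathsf I\Sigma_n$. Conversely, every provably total function of $\mathsf I\Sigma_n$ is eventually dominated by $x\mapsto L_S(2x+3)$ for some such $S$.
\end{proposition}
\begin{proof}
For such an $S$, the computation in Theorem \ref{upper} returns Eve and a standard $N$. So $\RCA+\is n$ proves that $S$ is fairly terminating. An infinite $c$-paced play would be fair. Thus $\WKL+\is n$ proves that the tree of $c$-paced plays is finite for all $c$. The first-order part of this theory is $\mathsf I\Sigma_n$ \cite{Hajek}, which gives the first assertion.

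Let $\ell_\alpha(x)$ be the least $l$ with $\alpha[x][x+1]\cdots[x+l-1]=0$. Every provably total function of $\mathsf I\Sigma_n$ is eventually dominated by some $\ell_\alpha$ with $\alpha<\omega_{n+1}$ (see \cite{HP,Sommer}). By Lemma \ref{tree}, block $i$ of the corresponding play for $S_{n,\alpha}$ has length at most $2(x+i)+3$. Hence $L_{S_{n,\alpha}}(2x+3)\ge\ell_\alpha(x)$.
\end{proof}

The bounds are thus primitive recursive at order $1$. At order $2$ they are multiply recursive, which is also the class of functions computed by SCT programs \cite{BA}.

\section{Conclusion}

Over $\RCA$, the decidability of model checking has the following strength.
\[
\begin{array}{l|c|c}
\text{number of priorities}&\text{order}\le n&\text{all orders}\\\hline
\text{one}&\text{provable}&\text{provable}\\
\text{fixed, at least two}&\WO(\omega_{n+1})&\WO(\varepsilon_0)\\
\text{unbounded}&\is2+\WO(\omega_{n+1})&\is2+\WO(\varepsilon_0)
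\end{array}
\]
The case of two priorities is included because $\MC^2_n$ implies $\MC^1_n$, which implies $\FT_n$. For determinacy our reversal uses three priorities, since Eve must be able both to assert and to deny that a fair branch exists. We know that $\Det^0_n$ is provable in $\RCA$ and that $\Det^1_n$ follows from $\WO(\omega_{n+1})$. One case remains open.

\begin{question}
Does $\RCA$ prove $\forall n\,\Det^1_n$?
\end{question}

\end{document}
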